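# YOSHIDA'S LIFTING FOR ARBITRARY QUATERNION ORDERS AND QUATERNARY LATTICES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Böcherer and Schulze-Pillot decided when Yoshida's lifting vanishes for essential forms on an Eichler order of square free level. We prove their theorem for every order in a definite rational quaternion algebra. We deduce it from a necessary and sufficient condition for the vanishing of combinations of theta series of degree 2 of quaternary lattices, valid for all levels and discriminants. The restriction to essential forms is superfluous for an explicit class of lattices, but we show that it cannot be omitted in general.

## INTRODUCTION

Let $R$ be an order in a definite quaternion algebra $D$ over $\mathbf Q$. Yoshida's lifting [24] uses the values of two automorphic forms $\varphi_1,\varphi_2$ of level $R$ as coefficients in a linear combination $Y^{(2)}(\varphi_1,\varphi_2)$ of the theta series of degree 2 of the ideals of $R$. For Eichler orders of square free level, Böcherer and Schulze-Pillot [2], [3, Theorem 5.1] decided when this combination is zero, assuming that at each prime one of the two eigenforms is essential. Apart from the Atkin-Lehner signs, the only obstruction is a central $L$-value, which matters when $\varphi_2$ is constant. Hsieh and Namikawa proved nonvanishing for newforms on Eichler orders of any level [12], and for Hilbert newforms of square free level prime to the discriminant of a real quadratic field [13]. In all these results the order is maximal at the primes ramified in the algebra.

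For the theta correspondence of automorphic representations the problem has been settled by Roberts [19] and by Gan, Qiu and Takeda [8]. There the Schwartz function may be chosen freely, whereas Yoshida's construction prescribes the characteristic function of a lattice; the two points of view are compared in [20].

In this article we treat all orders, and more generally all positive definite quaternary lattices. The inner product formula of [8] reduces the question to $p$-adic integrals, which we do not evaluate. Instead we study the lattices $L'$ similar to a given $L$ that share with it a binary sublattice of minimal determinant. For a class of lattices which we call rigid, a variant of Kitaoka's characteristic sublattices [15] isolates $L$ completely. For all other lattices we show that the $L'\neq L$ fall into packets over which an essential form sums to zero. The argument includes $p=2$.

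The results are as follows. Theorem 5.1 gives a necessary and sufficient condition for the vanishing of the lift of any Hecke eigenform on any quaternary genus, leaving aside only the forms that are constant on spinor genera. Unless the eigenform is old at the nonrigid primes, the condition is just the vanishing of a central $L$-value, and this cannot occur if the discriminant is not a square. Theorem 5.3 is the theorem of [3] for an arbitrary order, with the essential hypothesis needed only at the nonrigid primes. Corollary 5.4 determines which pairs of newforms, of arbitrary levels, have a nonzero lift on some order. This includes pairs that are supercuspidal at all bad primes.

One would like to drop the essential hypothesis altogether. Section 6 shows that the resulting statement is false: every nonzero lift gives rise to a counterexample on a suitable suborder. Which old forms have zero lift is decided by the operator $\Delta$ of Theorem 5.1, but we do not give a basis of its kernel.

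## 1. Yoshida's lifting

Let $(V,q)$ be a positive definite quadratic space of dimension 4 over $\mathbf Q$, with bilinear form $B(y,z)=q(y+z)-q(y)-q(z)$. For $x=(x_1,x_2)\in V^2$ put $q(x)=\frac12(B(x_i,x_j))$. Let $H$ be the orthogonal group of $V$, and write $H_p=H(\mathbf Q_p)$ and $H_f=H(\mathbf A_f)$.

Fix any lattice $L_*$ on $V$. Let $\mathcal L_p$ be the set of images of $L_{*,p}$ under the similitudes of $V_p$ with multiplier in $\mathbf Z_p^\times$. Let $\mathcal L$ be the set of lattices on $V$ with $L_p\in\mathcal L_p$ for all $p$. It is a finite union of genera.

For $\nu_1\ge\nu_2\ge0$ let $\rho$ be the representation of $GL_2(\mathbf C)$ of highest weight $(\nu_1+\nu_2,\nu_1-\nu_2)$. The pluriharmonic polynomials $P$ on $V_\infty^2$ with $P(xg)=\rho(g^t)P(x)$ form an irreducible $H(\mathbf R)$-module $U$ [14]. Let $\mathcal M$ be the space of maps $\varphi:\mathcal L\to U$ with $\varphi(\gamma L)=\gamma\varphi(L)$ for $\gamma\in H(\mathbf Q)$. Forms on a single genus are included by extension by zero. Summing over the classes in $\mathcal L$, we put $\langle\varphi,\psi\rangle=\sum\langle\varphi(L),\psi(L)\rangle/|O(L)|$ and

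$$Y(\varphi)=\sum\frac{\vartheta(L,\varphi(L))}{|O(L)|},\qquad \vartheta(L,P)(Z)=\sum_{x\in L^2}P(x)\exp(2\pi i\operatorname{tr}(q(x)Z)).$$

If $q(L_*)\subset\mathbf Z$ and $L_*$ has level $N$, then $Y(\varphi)$ is a Siegel modular form of type $\rho\otimes\det^2$ for $\Gamma_0^{(2)}(N)$, with the character of $V$. We shall use the operators

$$T(m)\varphi(L)=\sum_{L'\in\mathcal L,\ [L:L\cap L']=m}\varphi(L').$$

An *eigenform* is a common eigenfunction of the Hecke algebras of $(H_p,O(L_{*,p}))$ for almost all $p$. By the commutation relations of [17], the kernel of $Y$ is spanned by eigenforms. We call an eigenform *proper* if it is not constant on spinor genera.

Now let $(V,q)=(D,n)$, where $n$ is the reduced norm, and let $L_*=R$ be any order. Write $\iota(z)=\bar z$, and let $\hat D,\hat R$ be the finite adelic completions. Let $(\tau_\nu,U_\nu)$ be the irreducible representation of $D_\infty^\times/\mathbf R^\times$ of dimension $2\nu+1$. We denote by $\mathcal A(R,\nu)$ the space of functions $\varphi:\hat D^\times\to U_\nu$ with $\varphi(\gamma au)=\tau_\nu(\gamma)\varphi(a)$ for $\gamma\in D^\times$, $u\in\hat R^\times$.

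A Hecke eigenform in $\mathcal A(R,\nu)$ is either a multiple of $\chi\circ n$, for a Dirichlet character with $\chi^2=1$, or it corresponds to a newform of weight $2+2\nu$ and trivial character. In the second case we call it *cuspidal*. As in [3], $\varphi$ is *$p$-essential* if $\int_{R'^\times}\varphi(au)\,du=0$ for all $a$ and all orders $R'\supsetneq R_p$ of $D_p$.

Let $\Psi:U_{\nu_1}\otimes U_{\nu_2}\to U$ be an $SO(V_\infty)$-equivariant embedding. Choose representatives $y_i$ of $D^\times\backslash\hat D^\times/\hat R^\times$ with $n(y_i)\in\hat{\mathbf Z}^\times$, and let $m_i$ be the number of units of $y_iRy_i^{-1}$. For $\varphi_i\in\mathcal A(R,\nu_i)$, Yoshida's lifting is

$$Y^{(2)}(\varphi_1,\varphi_2)=\sum_{i,j}\frac1{m_im_j}\,\vartheta\big(y_iRy_j^{-1},\Psi(\varphi_1(y_i)\otimes\varphi_2(y_j))\big).$$

The group $G$ of the maps $z\mapsto azb^{-1}$ of $\hat D$ with $n(a)/n(b)\in\hat{\mathbf Z}^\times$ is transitive on $\mathcal L$. Up to a positive factor, $Y^{(2)}(\varphi_1,\varphi_2)$ equals

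$$\int_{SO(V)\backslash G}\vartheta\big(aRb^{-1},\Psi(\varphi_1(a)\otimes\varphi_2(b))\big)\,d(a,b).\tag{1.1}$$

Let $W$ be the normalizer of $\hat R$ in $\hat D^\times$, taken modulo $\mathbf A_f^\times\hat R^\times$. This finite group acts on $\mathcal A(R,\nu)$ by right translation. Equality of the Atkin-Lehner signs generalizes to the condition

$$\sum_{w\in W}w\varphi_1\otimes w\varphi_2\ne0.\tag{1.2}$$

**Lemma 1.1** *Let $\varphi_1,\varphi_2$ be eigenforms with different systems of eigenvalues, $\varphi_1$ cuspidal. Put*

$$F(aRb^{-1})=\sum_{w\in W}\Psi(\varphi_1(aw)\otimes\varphi_2(bw)),\qquad\varphi(I)=F(I)+\iota F(\bar I).$$

*Then $\varphi\in\mathcal M$, and $Y(\varphi)$ is a positive multiple of $Y^{(2)}(\varphi_1,\varphi_2)$. If (1.2) holds, $\varphi$ is a proper eigenform; otherwise $\varphi=0$.*

*Proof.* If $aRb^{-1}=R$, then $a$ normalizes $\hat R$ and $b\in a\hat R^\times$. So $F$ is well defined. It is $SO(V)$-equivariant, and the first assertions follow from (1.1).

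Since $n(D^\times)=\mathbf Q_{>0}$, both summands of $\varphi$ extend uniquely to $D^\times\times D^\times$-equivariant functions of $(a,b)\in\hat D^\times\times\hat D^\times$. Each is nonzero exactly when (1.2) holds. The conjugate of $aRb^{-1}$ is $bRa^{-1}$, so as functions of $a$ the two summands have the eigenvalues of $\varphi_1$ and of $\varphi_2$, respectively. Hence they cannot cancel.

For almost all $p$ they belong to unramified representations of $SO(V_p)$ that are conjugate under $H_p$, so $\varphi$ is an eigenform. It is proper because $\varphi_1$ is cuspidal. □

## 2. Quaternary lattices over $\mathbf Z_p$

In this section and the next, $p$ is fixed and all lattices are $\mathbf Z_p$-lattices.

**2.1 Jordan splittings**

The scale $\mathfrak sL$ is the ideal $B(L,L)$, and the norm $\mathfrak nL$ is the ideal generated by the $B(z,z)$, $z\in L$. A *norm vector* is a $z\in L$ for which $B(z,z)$ generates $\mathfrak nL$. The dual lattice is $L^\#$. The *exponents* $d_1\le d_2\le\cdots$ of $L$ are the valuations of the elementary divisors of a Gram matrix of $B$.

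The ranks, scales and norms of the Jordan components do not depend on the splitting [16, 91:9], and they are the same for all members of $\mathcal L_p$. A component is diagonalizable, or else $p=2$ and it is *even*, that is, an orthogonal sum of planes

$$\mathsf H(c)=c\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\mathsf A(c)=c\begin{pmatrix}2&1\\1&2\end{pmatrix}.$$

**Lemma 2.1** *a) If the exponents of a sublattice $M\subset L$ of rank $r$ are the first $r$ exponents of $L$, then $L=M\perp N$, and $N$ has the remaining exponents.*

*b) Identify a regular plane with a quadratic étale algebra $E$, so that $q$ is a multiple of the norm of $E$. For each lattice $P$ on it there is an order $\mathfrak o\subset E$, depending only on the norm and the exponents of $P$, such that $P=\mathfrak oz$ for every norm vector $z$ of $P$.*

*Proof.* a) The first Jordan component of $M$ is modular of scale $\mathfrak sL$ and therefore splits $L$. Proceed by induction.

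b) The lattice $z^{-1}P$ contains 1 and has integral norms, hence integral traces. It is therefore an order, and its discriminant is $\det P/q(z)^2$ up to a unit. □

We say that $P$ is of *field type* if $\mathfrak o$ is the ring of integers of a field. By b), two lattices on a plane with equal norms and exponents coincide if they have a common norm vector, and also if they are of field type.

**2.2 Rigid lattices**

We call a quaternary lattice *rigid* if some Jordan splitting of it has

1. a component of rank at least 3, or
2. two components of scales $p^d$ and $p^{d+1}$, or
3. a binary component of field type.

This is a property of $\mathcal L_p$. It holds for almost all $p$, and for all $p$ if the level is square free.

The next lemma adapts Kitaoka's characteristic sublattices [15, Section 6.4]. The vectors are now allowed to come from the dual lattice as well.

**Lemma 2.2** *Let $L\in\mathcal L_p$ be rigid. There are $r\in\{0,1,2\}$ and $x\in V_p^2$ with $\det q(x)\neq0$ such that $L$ is the only $L'\in\mathcal L_p$ with*
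$$x\in\Lambda(L'):=(L')^r\times(L'^\#)^{2-r}.$$

*Proof.* Suppose that $L=M_1\perp P\perp M_2$, with exponents weakly increasing from left to right and $P$ binary of field type. Let $r$ be the rank of $M_1$, and let $x$ be a basis of $M_1$ followed by a basis of $M_2^\#$. If $x\in\Lambda(L')$, apply Lemma 2.1 a) to $L'$ and then to the dual of the complement of $M_1$. This gives $L'=M_1\perp P'\perp M_2$, where $P'$ has the exponents of $P$. So $L'=L$ as soon as $\mathfrak nP'=\mathfrak nP$. This equality is automatic if $p$ is odd or if the two exponents of $P$ differ.

In case 3, take for $P$ the given component. Then $P'$ is a Jordan component of $L'$ and has the same norm.

In case 1 with $p$ odd, take an anisotropic binary summand of the component. If $p=2$ and the component is diagonalizable, it has a summand $P=\langle2^du,2^du'\rangle$ with units $u\equiv u'\bmod4$. This is of field type, and its determinant shows that $P'$ is not even. If the component is even, it is all of $L$. It then splits off $P=\mathsf A(2^d)$, because $\mathsf H(1)\perp\mathsf H(1)\cong\mathsf A(1)\perp\mathsf A(1)$, and $P'$ is even.

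In case 2 we may assume that the components have rank at most 2 and that the even ones are hyperbolic. If both given components are diagonalizable, take $P=\langle p^du,p^{d+1}u'\rangle$. If just one is, the isometries
$$\mathsf H(1)\perp\langle2u\rangle\cong\mathsf A(1)\perp\langle10u\rangle,\qquad\langle u\rangle\perp\mathsf H(2)\cong\langle5u\rangle\perp\mathsf A(2)$$
bring us to case 3.

There remains, up to scaling, $\mathsf H(1)\perp\mathsf H(2)$. This is the Eichler order $R$ of level 2 in $M_2(\mathbf Q_2)$. Take $r=2$ and $x=(1,\varpi)$ with $\varpi\in R$, $\varpi^2=2$. A member of $\mathcal L_2$ containing 1 is a conjugate of $R$, hence the endomorphism ring of a complete lattice chain in $\mathbf Q_2^2$. If it contains $\varpi$, this chain must be the chain of all $\mathbf Z_2[\varpi]$-lattices. □

**2.3 Packets**

Now let $L$ be nonrigid. The scales of consecutive Jordan components differ by a factor of at least $p^2$. Each component has rank 1, or is $\mathsf H(p^d)$, or (for $p=2$) is $\langle2^du,2^du'\rangle$ with $u+u'\equiv0\bmod4$.

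A *lowering* of $L$ is a lattice $L^+\supset L$ of index $p$ and of smaller level, meaning that $\mathfrak n((L^+)^\#)\neq\mathfrak n(L^\#)$. Put $\mathfrak r(L)=\{z\in L\mid B(z,L)\subset p\,\mathfrak sL\}$. The *packet* of $L$ and $L^+$ is

$$\mathcal P(L,L^+)=\{L'\in\mathcal L_p\mid L'\subset L^+,\ \mathfrak r(L')=\mathfrak r(L)\}.$$

**Lemma 2.3** *Let $L_0$ be the first and $J$ the last component of a Jordan splitting of $L$, and write $L=L_0\perp N$.*

*a) The lowerings arise by replacing $J$ with $J^+$. Here $J^+=p^{-1}J$ if $J$ has rank 1, and $J^+$ is a minimal $\mathfrak o$-lattice properly containing $J$ if $J=\mathfrak oz$ has rank 2. There are two lowerings if $J=\mathsf H(p^d)$ and one otherwise. Each has the form $L^+=L_0\perp N^+$ with $\mathfrak sN^+\subset p\,\mathfrak sL$.*

*b) Fix $y\in N^+\setminus N$. Every member of $\mathcal P(L,L^+)$ equals $g_\mu L$ for some $\mu\in\operatorname{Hom}(L_0,\mathbf Z_p)$, where*
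$$g_\mu(z_0+z)=z_0+z+\mu(z_0)y\qquad(z_0\in\mathbf Q_pL_0,\ z\in\mathbf Q_pN).$$

*Proof.* a) Because of the gap between the scales, a vector of $L^\#$ is a norm vector exactly when its component in $J^\#$ is one. The other vectors of $J^\#$ form a sublattice of index $p$, or the union of two such sublattices if $J=\mathsf H(p^d)$. Dualizing gives the possible $J^+$:

- $p^{-1}J$ in rank 1;
- $J+\mathbf Z_pp^{-1}e$, with $e$ primitive and isotropic, if $J=\mathsf H(p^d)$;
- $J+\mathbf Z_2\frac12(f+f')$, with $f,f'$ an orthogonal basis, in the remaining case.

In the last two cases $\mathfrak o=\mathbf Z_p\times\mathbf Z_p$ and $\mathfrak o=\mathbf Z_2[\sqrt{-uu'}]$, and the lattices listed are the minimal $\mathfrak o$-lattices above $J$. The scale of $J$ is divided by $p$ in these cases. In rank 1 it is divided by $p^2$, but then there are at least three components and $\mathfrak sJ\subset p^4\mathfrak sL$.

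b) A member $L'$ has index $p$ in $L^+$ and contains $\mathfrak r(L)=pL_0\perp N$. It does not contain $y$, which would otherwise lie in $\mathfrak r(L')$. So $L'/\mathfrak r(L)$ is the graph of a linear map $L_0/pL_0\to N^+/N$. □

Returning to the global setting, let $\Sigma$ be the finite set of primes at which $\mathcal L$ is not rigid. For $p\in\Sigma$ we call $\psi\in\mathcal M$ *$p$-essential* if $\sum\psi(L)=0$ whenever $L_p$ runs through a packet and the other completions of $L$ stay fixed. We call $\psi$ *essential* if this holds for all $p\in\Sigma$. A form is *old* if it is orthogonal to all essential forms. If $\Sigma$ is empty, no nonzero form is old.

## 3. The key proposition

**Proposition 3.1** *There is a symmetric $H_p$-invariant real function $\kappa_p$ on $\mathcal L_p\times\mathcal L_p$ with $\kappa_p(L,L)=1$ and the following properties.*

*a) For each $L$ there is a Schwartz function $\Phi_L$ on $V_p^2$ with $\kappa_p(L,L')=\int_{L'^2}\Phi_L(x)\,dx$ for all $L'\in\mathcal L_p$.*

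*b) If $\mathcal L_p$ is rigid, then $\kappa_p(L,L')=0$ for $L'\neq L$. Otherwise the set of $L'\ne L$ with $\kappa_p(L,L')\ne0$ is a disjoint union of packets, on each of which $\kappa_p(L,\cdot)$ is constant.*

*Proof.* In the rigid case take $x$ and $\Lambda$ from Lemma 2.2. The stabilizer $\Gamma$ of $\Lambda(L)$ in $GL_2(\mathbf Q_p)$ is compact and open, and it stabilizes every $\Lambda(L')$. The set $\Omega=O(L)x\Gamma$ is compact. It is open, because $(h,g)\mapsto hxg$ is submersive when $\det q(x)\ne0$. It lies in $\Lambda(L)$ and meets no other $\Lambda(L')$. A multiple of the Fourier transform of $1_\Omega$ in the last $2-r$ variables therefore serves as $\Phi_L$.

Now let $\mathcal L_p$ be nonrigid, and scale $B$ so that $d_1=0$. Let $\delta$ be the least valuation of $\det(B(x_i,x_j))$ for $x\in L^2$, and let $\Omega_L\subset L^2$ be the compact open set where it is attained. Neither $\delta$ nor $\operatorname{vol}\Omega_L$ depends on $L\in\mathcal L_p$. We put

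$$\kappa_p(L,L')=\frac{\operatorname{vol}(\Omega_L\cap\Omega_{L'})}{\operatorname{vol}\Omega_L}=\frac{\operatorname{vol}(\Omega_L\cap L'^2)}{\operatorname{vol}\Omega_L}.$$

Only b) needs proof.

*Step 1: description of $\Omega_L$.* The determinant is the value of the induced form on $x_1\wedge x_2\in\bigwedge^2L$. There are two cases.

(I) $d_2<d_3$. Take any splitting $L=M\perp P$ in which $M$ has exponents $d_1,d_2$. Then $\delta=d_2$, and $x\in\Omega_L$ exactly when $x$ projects to a basis of $M$. The Gram matrix of such an $x$ is congruent modulo $p^{d_3}$ to a Gram matrix of $M$, so it has exponents $d_1,d_2$.

(II) $d_1<d_2=d_3<d_4$. Take any Jordan splitting $L=\mathbf Z_pf\perp N$, $N=J_1\perp J$. The summand $f\wedge J_1$ of $\bigwedge^2L$ has norm $\mathfrak nJ_1\supset p^{d_2+1}\mathbf Z_p$, and its complement has scale contained in $p^{d_2+2}\mathbf Z_p$. Hence $p^\delta\mathbf Z_p=\mathfrak nJ_1$. Moreover, $x\in\Omega_L$ exactly when the component of $x_1\wedge x_2$ in $f\wedge J_1$ is a norm vector.

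From now on let $L'\neq L$ and $x\in\Omega_L\cap\Omega_{L'}$. In case (I), Lemma 2.1 a) lets us take for $M$ the span of $x$, and then
$$L=M\perp P,\qquad L'=M\perp P'.$$
Let $L_0$ be a first Jordan component of $M$. In case (II), after changing $x$ by an element of $GL_2(\mathbf Z_p)$, we may assume that $B(x_1,x_1)$ is a unit, that $x_2\perp x_1$, and that $B(x_2,x_2)$ has valuation $\delta$. Take $f=x_1$ and $L_0=\mathbf Z_pf$. In both cases $L=L_0\perp N$ and $L'=L_0\perp N'$.

*Step 2: $L+L'$ contains exactly one lowering of $L'$.* By symmetry we may prove this for $L$.

Suppose first that $d_3=d_4$. We are then in case (I), and $P,P'$ are Jordan components. By Lemma 2.1 b), $P'=tP$ with $t\in E$ of unit norm. So $P+P'$ is an $\mathfrak o$-lattice properly containing $P$, and it contains a minimal one. If $P=\mathsf H(p^d)$, we may take $t=(p^j,p^{-j})$ with $j\ne0$, and $P+P'$ contains just one of the two.

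Suppose next that $d_3<d_4$, so that the lowering $L^+$ is unique. If $L^+\not\subset L+L'$, duality gives a $z\in L^\#\cap L'^\#$ for which $B(z,z)$ has valuation $-d_4$. In case (I), the projection of $z$ to $\mathbf Q_pP$ is a common norm vector of $P^\#$ and $P'^\#$. Hence $P=P'$, a contradiction.

In case (II), replace $z$ by its projection to $\mathbf Q_pN$. Lemma 2.1 a), applied to the duals, gives
$$N=J_1\perp\mathbf Z_pp^{d_4}z,\qquad N'=J_1'\perp\mathbf Z_pp^{d_4}z,$$
with Jordan components $J_1,J_1'$ of norm $p^\delta\mathbf Z_p$ on the same plane. Since $\delta\le d_2+1<d_4$, the projection of $x_2$ to this plane is a norm vector of both. So $J_1=J_1'$, again a contradiction.

*Step 3: constancy on packets.* Let $L'^+=L_0\perp N'^+$ be the lowering found in Step 2. As $N'^+\subset N+N'$, we can choose $y\in N'^+\setminus N'$ lying in $N$, and in case (I) even in $P$. Form the maps $g_\mu$ of Lemma 2.3 b) for $L'$ with this $y$. They need not be isometries, but they preserve $L$, $L'^+$ and the Haar measure.

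They also preserve $\Omega_L$, by Step 1. In case (I) they act trivially on $L/P$. In case (II) they change $x_1\wedge x_2$ only by an element of $\bigwedge^2N$.

Consequently every $L''=g_\mu L'$ in $\mathcal P(L',L'^+)$ satisfies $\kappa_p(L,L'')=\kappa_p(L,L')$ and $L''\neq L$. Moreover $L'^+$ is a lowering of $L''$ contained in $g_\mu(L+L')=L+L''$. So Step 2 attaches the same packet to $L''$ as to $L'$, and the packets obtained are pairwise equal or disjoint. □

## 4. $L$-functions and scalar products of Yoshida liftings

Let $\mathcal A$ be the space of locally constant $\phi:H_f\to U$ with $\phi(\gamma h)=\gamma\phi(h)$ for $\gamma\in H(\mathbf Q)$. It is an admissible unitary representation of $H_f$. Its irreducible submodules $\sigma=\otimes\sigma_p$ correspond to the automorphic representations of $H$ with infinite component $U$. For $\varphi\in\mathcal M$ and $L\in\mathcal L$ define $\varphi_L\in\mathcal A$ by $\varphi_L(h)=\varphi(hL)$. Then $h\varphi_L=\varphi_{hL}$. We give each $O(L_{*,p})$ volume 1.

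Throughout, $S$ is a finite set of primes and $\mathcal S$ denotes Schwartz space. We write $L^S(s,\sigma)$ for the partial standard $L$-function of degree 4. All $L$-functions in this section have centre $\frac12$.

**Lemma 4.1** *An irreducible $\sigma\subset\mathcal A$ which is not a character is of one of the following types.*

*(a) All $\sigma_p$ are tempered, and $L^S(s,\sigma)$ has no zero at $s=1$.*

*(b) $V\cong(D,n)$, and $L^S(s,\sigma)=L^S(s+\frac12,\pi)L^S(s-\frac12,\pi)$, where $\pi$ belongs to a newform of trivial character. The theta lift of degree 1 of $\sigma$ is zero.*

*For both types the integral*
$$Z_p(\Phi\otimes v,\Phi'\otimes v')=\int_{H_p}\langle h\Phi,\Phi'\rangle\langle hv,v'\rangle\,dh\qquad(\Phi,\Phi'\in\mathcal S(V_p^2),\ v,v'\in\sigma_p)\tag{4.1}$$
*converges absolutely.*

*Proof.* The even Clifford algebra $C$ of $V$ is a totally definite quaternion algebra over $E$, where $E$ is $\mathbf Q\times\mathbf Q$ or a real quadratic field. The connected similitude group is $(C^\times\times\mathbf Q^\times)/E^\times$, and the automorphic forms on $SO(V)$ are restrictions of automorphic forms on this group (see [19]). Thus $\sigma$ comes from a pair $\pi_1,\pi_2$ of representations of $D_{\mathbf A}^\times$, or from one representation of $C_{\mathbf A}^\times$.

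If these are one-dimensional, $\sigma$ is trivial on the spinor kernel and is a character. The infinite-dimensional ones correspond to holomorphic cusp forms of even weights at least 2, and are tempered by the theorems of Deligne and Blasius [1]. If all are infinite-dimensional, $L^S(s,\sigma)$ is a Rankin-Selberg or a twisted Asai $L$-function, which has no zero at $s=1$ by [21, Theorem 5.1] and [10, Theorem 4.3]. This is type (a).

Otherwise we may twist so that the pair is $\pi,1$, which gives the $L$-function in (b). The Fourier coefficients of the lift of degree 1 are built from periods over conjugates of the diagonal $D^\times/\mathbf Q^\times$. These vanish whenever $\pi_2\not\cong\pi_1^\vee$.

For the convergence we may assume $V_p$ isotropic. Index the double cosets of the Cartan decomposition by $u_1\ge u_2\ge0$, with $u_2=0$ if the Witt index is 1. Such a coset has volume $O(p^{2u_1})$, and on it $\langle h\Phi,\Phi'\rangle=O(p^{-2(u_1+u_2)})$. Temperedness of $\sigma_p$, or of $\pi_p$ for type (b), gives $\langle hv,v'\rangle=O(p^{-(u_1-u_2)/3})$. Finally, $\sum p^{-2u_2-(u_1-u_2)/3}<\infty$. □

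If $\varphi$ is a proper eigenform, the $\varphi_L$ generate a module $\mathcal V$ of finite length. Its constituents agree at almost all primes, so they are all of type (a) or all of type (b), with a common $L$-function $L^S(s,\varphi)$. We write $L(1,\varphi)=0$ if this function vanishes at $s=1$. That happens exactly for type (b) with $L(\frac12,\pi)=0$.

Let $Z_S$ be the hermitian form on $\mathcal S(V_S^2)\otimes\mathcal V$ defined as in (4.1), by integration over $H_S=\prod_{p\in S}H_p$. If $L\in\mathcal L_p$ is rigid and $v\in\sigma_p$ is fixed by $O(L)$, Proposition 3.1 gives

$$Z_p(1_{L^2}\otimes v,\overline{\Phi_L}\otimes v)=\operatorname{vol}(O(L))\langle v,v\rangle.\tag{4.2}$$

For large $S$ let $\mathcal V^S$ be the space of vectors in $\mathcal V$ fixed by $O(L_{*,p})$ for all $p\notin S$. Extend $\Phi\in\mathcal S(V_S^2)$ by the characteristic functions of the $L_{*,p}^2$, $p\notin S$, and put for $\phi\in\mathcal V^S$

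$$Y_S(\Phi\otimes\phi)=\int_{H(\mathbf Q)\backslash H_f}\sum_{x\in V^2}\Phi(h^{-1}x)\,\phi(h)(x)\exp(2\pi i\operatorname{tr}(q(x)Z))\,dh.$$

This map is $H_S$-invariant. When modular forms are viewed adelically, it is $Sp_2(\mathbf Q_S)$-equivariant for the Weil representation.

We use three known results. Let $\Theta(\sigma_p)$ be the $Sp_2(\mathbf Q_p)$-module of $H_p$-coinvariants of $\mathcal S(V_p^2)\otimes\sigma_p$.

**(T1)** (Howe duality [9].) $\Theta(\sigma_p)$ has finite length. If it is nonzero, it has a unique irreducible quotient, and this quotient determines $\sigma_p$.

**(T2)** If $\sigma_p$ is tempered, $\Theta(\sigma_p)$ is zero or irreducible [7, Appendix C], and $Z_p$ induces a positive definite form on it ([8, Section 11] and [11, Theorem A.5]; see also [5, Section 6]).

**(T3)** (Tower property [18] and inner product formula [8].) If the theta lift of degree 2 of $\sigma$ is zero, so is that of degree 1. Suppose that the lift of degree 1 is zero. Then the lift of degree 2 is cuspidal, and $L^S(s,\sigma)$ is holomorphic at $s=1$ provided all local lifts of degree 2 are nonzero. Whenever it is holomorphic there, one has on $\mathcal S(V_S^2)\otimes\sigma^S$
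$$\langle Y_S\xi,Y_S\xi'\rangle=c_S\,L^S(1,\sigma)\,Z_S(\xi,\xi'),\qquad c_S>0.\tag{4.3}$$

In [8] the formula is written with doubling zeta integrals. The estimate in Lemma 4.1 shows that these converge near the relevant point, where their values are the integrals (4.1).

**Theorem 4.2** *Let $\varphi$ be a proper eigenform with $L(1,\varphi)\neq0$ (a pole is allowed), and let $S$ be sufficiently large. For $\xi\in\mathcal S(V_S^2)\otimes\mathcal V^S$ one has $Y_S\xi=0$ if and only if $Z_S(\xi,\cdot)=0$.*

*Proof.* Take $S\supset\Sigma$ so large that the constituents of $\mathcal V$ are unramified outside $S$, and that nonisomorphic constituents remain nonisomorphic over $H_S$.

We may also assume that the whole lift of degree 2 of an irreducible $\sigma\subset\mathcal V$ is zero once $Y_S$ vanishes on $\mathcal S(V_S^2)\otimes\sigma^S$. To see this, fix a compact open subgroup $K$ with fixed vectors in all constituents. The $\phi\in\mathcal V^K$ with $Y_S(\Phi\otimes\phi)=0$ for all $\Phi$ form a finite-dimensional space which decreases with $S$, hence becomes stationary. Nothing is lost at infinity, since the $U$-isotypic part of the oscillator representation is irreducible and is generated by the pluriharmonic polynomials [14].

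Let $X(\mathcal V)$ be the module of $H_S$-coinvariants of $\mathcal S(V_S^2)\otimes\mathcal V^S$, and let $\bar X(\mathcal V)$ be its largest semisimple quotient. By (T1), every irreducible submodule of $\bar X(\mathcal V)$ is of the form $\bar X(\sigma)$ for an irreducible $\sigma\subset\mathcal V$.

For type (a), (T2) shows that $X(\mathcal V)=\bar X(\mathcal V)$ and that $Z_S$ is positive definite on it. We must show that $Y_S$ is injective on $X(\mathcal V)$. Otherwise it kills some $X(\sigma)\ne0$, and the lifts of $\sigma$ of degrees 2 and 1 vanish. All local lifts of $\sigma$ are nonzero: at $S$ by assumption, at the other primes by (4.2), and at infinity by the definition of $U$. This contradicts (T3).

For type (b), $Y_S$ takes values in the cusp forms, so it factors through $\bar X(\mathcal V)$. Orthogonal submodules of $\mathcal V$ are orthogonal for $Z_S$, so (4.3) shows that $Z_S$ factors through $\bar X(\mathcal V)$ too. By (4.3) again, the kernel of $Y_S$ and the radical of $Z_S$ contain the same $\bar X(\sigma)$. Hence they are equal. □

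## 5. Nonvanishing

For a proper eigenform $\varphi$ put
$$\Delta\varphi=\sum_m m^{-2}\,T(m)\varphi,$$
where $m$ runs over the positive integers all of whose prime factors lie in $\Sigma$. The series converges by Lemma 4.1, as the following proof shows.

**Theorem 5.1** *Let $L_*$ be any positive definite quaternary lattice, and let $\varphi\in\mathcal M$ be a proper eigenform.*

*a) $Y(\varphi)=0$ if and only if $L(1,\varphi)=0$ or $\Delta\varphi=0$.*

*b) Suppose that $\varphi$ is not old, as is always the case if $L_*$ is rigid at all primes. Then $Y(\varphi)=0$ if and only if $\varphi$ is of type (b) and $L(\frac12,\pi)=0$. In particular $Y(\varphi)\ne0$ if the discriminant of $V$ is not a square, or if $\nu_2>0$.*

*Proof.* Write $L'\sim_SL$ if $L',L\in\mathcal L$ agree outside $S$. Put
$$\xi_{S,L}=\sum_{L'}\operatorname{vol}(O(L'_S))^{-1}\,1_{(L'_S)^2}\otimes\varphi_{L'},$$
where $L'$ runs over representatives of the $H_S$-orbits of the lattices $L'\sim_SL$. Then $Y(\varphi)=Y_S\xi_{S,L_*}$ for large $S$. If $L(1,\varphi)=0$, this vanishes by (4.3). So assume $L(1,\varphi)\ne0$.

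For $\Phi\in\mathcal S(V_S^2)$ and $\phi\in\mathcal V$ we have the absolutely convergent expansion
$$Z_S(\xi_{S,L},\bar\Phi\otimes\phi)=\sum_{L'\sim_SL}\langle\varphi_{L'},\phi\rangle\int_{(L'_S)^2}\Phi.\tag{5.1}$$
By projection to $\mathcal V$, the right side makes sense for every $\phi\in\mathcal A$. Let $(R_S)$ be the statement that it vanishes for all $L,\Phi,\phi$.

By Theorem 4.2 and $H_f$-equivariance, $Y(\varphi)=0$ is equivalent to $(R_S)$ for large $S$. For $S\supset\Sigma$, the statement $(R_\Sigma)$ implies $(R_S)$, by summing first over the components at $\Sigma$. Conversely $(R_S)$ implies $(R_\Sigma)$, by using the functions $\Phi_{L_p}$ of Proposition 3.1 at the rigid primes of $S$. Thus
$$Y(\varphi)=0\iff(R_\Sigma).$$

Let $K_L$ be the stabilizer of $L$ in $H_f$. For $\psi\in\mathcal M$ and an $H_f$-invariant function $\kappa$ on the pairs $L\sim_\Sigma L'$, consider the sum over the $H_f$-orbits of such pairs
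$$[\varphi,\psi]_\kappa=\sum\frac{\kappa(L,L')}{\operatorname{vol}(K_L\cap K_{L'})}\langle\varphi_{L'},\psi_L\rangle.$$
It can be computed by letting $L$ run over representatives of the genera, with weight $\operatorname{vol}(K_L)^{-1}$, and summing over all $L'$. The same holds with $L$ and $L'$ exchanged. If $\kappa(L,L')$ is the integral over $(L'_\Sigma)^2$ of a Schwartz function depending on $L$, then by (5.1) the sum converges absolutely, and $(R_\Sigma)$ makes it zero.

For b), take $\kappa=\prod_{p\in\Sigma}\kappa_p$ and let $\psi$ be essential. Fix $L'$ and sum over $L$, one prime at a time. By the symmetry of $\kappa_p$ and Proposition 3.1 b), the terms with $L_p\neq L'_p$ cancel packet by packet. Hence $[\varphi,\psi]_\kappa=\langle\varphi,\psi\rangle$. So $Y(\varphi)=0$ forces $\varphi$ to be old.

For a), take $\kappa(L,L')=[L:L\cap L']^{-2}$, which comes from a multiple of $1_{L_\Sigma^2}$. Then $[\varphi,\psi]_\kappa=\langle\Delta\varphi,\psi\rangle$, so $(R_\Sigma)$ implies $\Delta\varphi=0$.

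For the converse we may assume that $\mathcal V$ is irreducible, since the projections onto its constituents commute with the $T(m)$. Then $Z_\Sigma$ is semidefinite. For type (a) this follows from (T2). For type (b) it follows from (4.3), because the factors $Z_p$ with $p\in S\setminus\Sigma$ are nonzero by (4.2). Now $\langle\Delta\varphi,\varphi\rangle$ is a combination with positive coefficients of the numbers $Z_\Sigma(\xi_{\Sigma,L},\xi_{\Sigma,L})$, where $L$ runs over representatives of the genera. If it is zero, every $\xi_{\Sigma,L}$ lies in the radical of $Z_\Sigma$, and this is $(R_\Sigma)$. □

To apply this to orders we compare the two notions of being essential.

**Lemma 5.2** *In the situation of Lemma 1.1, suppose that $R_p$ is not rigid and that one of $\varphi_1,\varphi_2$ is $p$-essential. Then $\varphi$ is $p$-essential.*

*Proof.* We write $R$ for $R_p$ and assume that $\varphi_1$ is $p$-essential. For $\varphi_2$ one exchanges left and right.

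By [4] (see [22, Sections 16.6 and 24.2]), either $R^\#=\delta R$ for some $\delta\in D_p^\times$, or $R=\mathbf Z_p+pR_1$ for an order $R_1$. In the second case each of the $p^2+p+1$ lines $\ell$ in $R_1/R$ gives an order $R_\ell$, and
$$\sum_\ell1_{R_\ell^\times}=1_{R_1^\times}+(p^2+p)1_{R^\times}.$$
Integrating $\varphi_1$ against this identity gives $\varphi_1=0$. So $R^\#=\delta R$.

Next we show that every lowering $R^+$ is an order. We have $(R^+)^\#=\delta\mathfrak m$, where $\mathfrak m$ has index $p$ in $R$ and contains no unit. Then $\mathfrak m+\operatorname{rad}R$ contains no unit either, so $\mathfrak m\supset\operatorname{rad}R$. The ring $R/\operatorname{rad}R$ is $\mathbf F_p$, $\mathbf F_p\times\mathbf F_p$, $\mathbf F_{p^2}$ or $M_2(\mathbf F_p)$. A hyperplane without units exists only in the first two, and there it is an ideal. Hence $\mathfrak m$ is a two-sided ideal, and $R^+=\{y\mid\mathfrak m\bar y\subset R\}$ is an $R$-bimodule. Write $R^+=R+\mathbf Z_py$. By Lemma 2.3 a), $y$ has integral norm and trace, so $y^2\in R^+$ and $R^+$ is an order.

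The lattice $\mathfrak r(R)$ is a two-sided ideal of $R$ without units, consisting of elements with trace in $p\mathbf Z_p$. So it lies in $\operatorname{rad}R$ and annihilates the simple module $R^+/R$. Also $\mathfrak r(R^+)$ is an ideal of $R^+$, and $R\cap\mathfrak r(R^+)=\mathfrak r(R)$ by Lemma 2.3 a). It follows that $R^+\mathfrak r(R)=\mathfrak r(R)$. The packet $\mathcal P(R,R^+)$ is therefore stable under left multiplication by $(R^+)^\times$.

Let $I=aRb^{-1}$ be a member of this packet. The element $ab^{-1}\in I$ has unit norm, so it is a unit of $R^+$, and $aRa^{-1}\subsetneq R^+$. Thus $(aw)^{-1}R^+aw$ properly contains $R$ for each $w$ in the normalizer. Consequently
$$\int_{(R^+)^\times}\varphi_1(g\alpha aw)\,d\alpha=0\qquad\text{for all }g\in\hat D^\times.$$
So $F$ sums to zero over every $(R^+)^\times$-orbit in the packet, and likewise after translation by any element of $G$. Hence $F$ sums to zero over all packets. Since $\iota$ permutes the packets, so does $\varphi$. □

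**Theorem 5.3** *Let $R$ be any order in a definite quaternion algebra over $\mathbf Q$. Let $\varphi_i\in\mathcal A(R,\nu_i)$ be eigenforms with different systems of eigenvalues, with $\varphi_1$ cuspidal and corresponding to the newform $f$ of weight $k_1=2+2\nu_1$. Assume that for each $p$ at which $R_p$ is not rigid, one of $\varphi_1,\varphi_2$ is $p$-essential. Then $Y^{(2)}(\varphi_1,\varphi_2)$ is a cusp form, and it is zero if and only if one of the following holds:*

*(i) $\sum_{w\in W}w\varphi_1\otimes w\varphi_2=0$;*

*(ii) $\varphi_2$ is a multiple of $\chi\circ n$, and the central value $L(f\otimes\chi,k_1/2)$ is zero.*

*Proof.* The lift of degree 1 vanishes by the proof of Lemma 4.1, which gives the cuspidality. If (i) holds, the lift is zero by Lemma 1.1. Otherwise $\varphi$ is a nonzero essential proper eigenform, by Lemmas 1.1 and 5.2. It is of type (a) if $\varphi_2$ is cuspidal, and of type (b) with $\pi$ belonging to $f\otimes\chi$ if $\varphi_2$ is a multiple of $\chi\circ n$. Now apply Theorem 5.1 b). □

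*Remark:* For Eichler orders of square free level all $R_p$ are rigid, and we recover [3, Theorem 5.1]. More generally, let $R_p$ be a Bass order, so that it contains the maximal order of a quadratic étale algebra [22, Section 24.5]. Then $R_p$ is rigid unless it is an Eichler order of level divisible by $p^2$.

Indeed, let $R_p$ be nonrigid. If its first Jordan component is hyperbolic, then $R_p/\operatorname{rad}R_p=\mathbf F_p\times\mathbf F_p$ and $R_p$ is an Eichler order. Otherwise $R_p$ is the orthogonal sum of $\mathbf Z_p$ and its elements $z$ of trace zero. These satisfy $z^2\equiv0\bmod p^2$ for odd $p$, and $z^2\equiv0,1\bmod4$ for $p=2$, so no $\mathbf Z_p[z]$ is maximal.

For a quadratic subfield $E\subset D_p$ let $\mathcal N_E$ be the normalizer of $E^\times$ in $D_p^\times$.

**Corollary 5.4** *Let $f\neq g$ be newforms of trivial character, even weights and arbitrary levels, which correspond to representations $\pi_1,\pi_2$ of $D_{\mathbf A}^\times$. The following are equivalent.*

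*(i) There are an order $R$ and forms $\varphi_1,\varphi_2$ of level $R$ belonging to $\pi_1,\pi_2$ with $Y^{(2)}(\varphi_1,\varphi_2)\ne0$.*

*(ii) For each $p$ ramified in $D$, some $\mathcal N_E$, acting diagonally, fixes a nonzero vector of $\pi_{1,p}\otimes\pi_{2,p}$.*

*Proof.* Assume (i). The lift has a nonzero Fourier coefficient at some nonsingular $q(x)$. For ramified $p$ the group $G_p$ is compact, and unfolding (1.1) shows that
$$\int_{G_p}1_{R_p^2}(g^{-1}x)\,g(\varphi_1\otimes\varphi_2)\,dg\neq0.$$
This vector is fixed by the stabilizer in $G_p$ of $M=\mathbf Z_px_1+\mathbf Z_px_2$. If $z$ is a norm vector of $M$, then $Mz^{-1}$ is an order in a quadratic subfield $E$. The stabilizer therefore contains the pairs $(t,z^{-1}tz)$ with $t\in\mathcal N_E$, and (ii) follows.

Assume (ii). At a split prime the analogous condition holds for any $E$, since $\pi_{i,p}$ contains all but finitely many characters of $E^\times/\mathbf Q_p^\times$ [23]. At the split primes where both $\pi_{i,p}$ are unramified, take a maximal order and spherical vectors.

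At each other prime choose $v_i\in\pi_{i,p}$ such that the $\mathcal N_E$-average of $v_1\otimes v_2$ is nonzero. Choose a compact open subgroup $K$ that is normalized by $\mathcal N_E$ and fixes $v_1,v_2$. Let $i\in E$ and $j$ be anticommuting nonzero integral elements of trace zero, and put
$$R_p=\mathbf Z_p+p^k\mathbf Z_p\,i+p^l\mathfrak o_E\,j,\qquad l\gg k\gg0.$$
This is a rigid order with $R_p^\times\subset\mathbf Z_p^\times K$. Its normalizer contains $\mathcal N_E$. It is contained in $\mathcal N_EK$, because its elements conjugate $i$ to elements close to $\pm i$. So (1.2) holds for the tensor products of the chosen vectors, and Theorem 5.3 gives (i). □

## 6. Examples

**6.1 Supercuspidal newforms of level $p^2$**

Let $p$ be odd, let $D$ be ramified at $p$ and $\infty$ only, and let $f\ne g$ be newforms for $\Gamma_0(p^2)$ that are supercuspidal at $p$. Neither of them occurs on an Eichler order.

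Generate $D_p$ by anticommuting elements $u,\varpi$, with $u^2$ a nonsquare unit and $\varpi^2=p$. Let $\mathfrak O$ be the maximal order of $D_p$. The $\pi_{i,p}$ are two-dimensional irreducible representations of the dihedral group $D_p^\times/\mathbf Q_p^\times(1+\varpi\mathfrak O)$. The element $u$ acts by minus the Atkin-Lehner eigenvalue, and $\varpi$ has both eigenvalues $\pm1$.

Every $\mathcal N_E$ contains a unit of trace zero, and such a unit has the same image as $u$ in the dihedral group. So if the Atkin-Lehner eigenvalues of $f$ and $g$ differ, no order gives a nonzero lift.

If they agree, take $R_p=\mathbf Z_p[\varpi]+p\mathfrak O$, with $R$ maximal elsewhere. The exponents are $0,1,2,3$, so $R_p$ is rigid. The image of its normalizer in the dihedral group is $\{1,u,\varpi,u\varpi\}$. Eigenvectors of $\varpi$ with equal eigenvalues satisfy (1.2), and their lift is a nonzero cusp form for $\Gamma_0^{(2)}(p^3)$. For the dimensions of the local spaces of fixed vectors in this setting see [6].

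**6.2 The essential hypothesis cannot be omitted**

**Proposition 6.1** *Let $\varphi_1,\varphi_2$ be as in Lemma 1.1, with $Y^{(2)}(\varphi_1,\varphi_2)\ne0$. Let $p$ be an odd prime with $R_p\cong M_2(\mathbf Z_p)$. There are a suborder $R'$ of index $p^{12}$ and a form $\varphi_1'\in\mathcal A(R',\nu_1)$ with the eigenvalues of $\varphi_1$ such that $\varphi_1',\varphi_2$ satisfy (1.2) for $R'$, but their lift with respect to $R'$ is zero.*

*Proof.* Choose a basis $e_0=1,e_1,e_2,e_3$ of $R_p$ with $e_1^2=e_2^2=-1$ and $e_3=e_1e_2=-e_2e_1$. Put $R'_p=\sum p^{2i}\mathbf Z_pe_i$, leave the other completions unchanged, and write $K(m)=1+p^mR_p$.

Choose $s=s_1e_1+s_2e_2+s_3e_3$ with $n(s)\equiv0$ and $s_1s_3\not\equiv0\bmod p$. Define a character of $K(1)/K(2)$ by
$$\eta(1+p\alpha)=\exp(2\pi i\operatorname{tr}(s\alpha)/p).$$
The form $\varphi_1$ generates an irreducible unramified principal series of $D_p^\times$, whose $K(2)$-fixed vectors are the functions on $\mathbf P^1(\mathbf Z/p^2)$. Every character given by a nilpotent element occurs there. So this representation contains an $\eta$-eigenvector $\varphi_1'\neq0$, and $\varphi_1'$ has level $R'$.

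An element normalizing $R'_p$ acts on $e_1,e_2,e_3$ by an orthogonal matrix that is diagonal modulo $p^2$. The normalizer therefore lies in $\bigcup_i\mathbf Q_p^\times e_iK(2)$, and it contains the $e_i$. The four vectors $e_i\varphi_1'$ belong to distinct characters of $K(1)$, while $\varphi_2$ is fixed by $R_p^\times$. Hence (1.2) continues to hold.

Put $f_i=p^ie_i$. Let $I$ be the group of automorphisms $g$ of $\sum\mathbf Z_pf_i$ whose matrix $(g_{ji})$ is lower unipotent modulo $p$. It has the character
$$\psi(g)=\exp\big(-2\pi i(s_1g_{10}+s_3g_{21}+s_1g_{32})/p\big).$$
We claim that
$$\int_I\psi(g)\,1_{(gR'_p)^2}(x)\,dg=0\qquad\text{for all }x\in D_p^2.\tag{6.1}$$
The argument is the usual one for the support of Iwahori-Whittaker functions. There is a primitive linear form $\ell$ on $\sum\mathbf Z_pf_i$ that vanishes on $x_1$, $x_2$ and $f_3$. Let $i\le2$ be maximal with $\ell(f_i)$ a unit. The map $t:z\mapsto z+\ell(z)f_{i+1}$ lies in $I$ and fixes $x$, and $\psi(t)\ne1$. Replacing $g$ by $tg$ proves (6.1).

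The subgroup $I^+$ of upper triangular matrices in $I$ stabilizes $R'_p$ and lies in the kernel of $\psi$. Every coset in $I/I^+$ contains a lower unipotent matrix, which in the basis $(e_i)$ is congruent to 1 modulo $p$. Gram-Schmidt orthogonalization then gives $I=(I\cap H_p)I^+$. So (6.1) also holds with $I\cap H_p$ in place of $I$.

Let $g\in I\cap H_p$. In the basis $(e_i)$, the $(j,i)$ entry of $g$ is divisible by $p^{|j-i|}$, and $g\equiv1\bmod p$. Thus $g(z)=azb^{-1}$ with $a,b\in K(1)$ of norm 1. Write $a\equiv1+p\sum\alpha_ke_k$ and $b\equiv1+p\sum\beta_ke_k$ modulo $p^2$. Comparing entries gives, modulo $p$,
$$\alpha_1-\beta_1\equiv g_{10},\quad\alpha_1+\beta_1\equiv g_{32},\quad\alpha_3+\beta_3\equiv g_{21},\quad\alpha_3\equiv\beta_3,\quad\alpha_2\equiv\beta_2\equiv0.$$
Hence $\eta(a)=\psi(g)$, so $g$ multiplies $\varphi_1'\otimes\varphi_2$ by $\psi(g)$. Translate the variable in (1.1) on the right by $g$ and integrate over $I\cap H_p$. By (6.1) the lift is zero. □

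**6.3 The list of rigid lattices**

The last result shows that no further lattices can be added to the list in 2.2 at two different odd primes. We make no such claim for $p=2$. The proof uses Rallis' observation that the determinant character does not occur in low degree [18].

**Proposition 6.2** *Suppose that $L_*$ is not rigid at two odd primes $p_1,p_2$. Then for some $\nu_1=\nu_2>0$ there is an eigenform $\varphi$ of type (a) with $Y(\varphi)=0$.*

*Proof.* For $p\in\{p_1,p_2\}$ let $J_0,J_1,\dots$ be the Jordan components of $L_{*,p}$. Choose primitive $z_j\in J_j$, isotropic if $J_j$ has rank 2, and put $y_p=\sum p^{-j}z_j$. For $k\in O(L_{*,p})$ and $i>j$, the block $k_{ji}:J_i\to J_j$ is divisible by $p^{2(i-j)}$. So $ky_p=y_p$ implies $k_{jj}z_j\equiv z_j$, hence $k_{jj}\equiv1\bmod p$ and $\det k=1$.

This property of $y_p$ is open, so some $y\in V$ has it at both primes. The character $\epsilon(h)=\det h_{p_1}\det h_{p_2}$ is trivial on $H(\mathbf Q)$ and on the stabilizer of $y$ in $K_{L_*}$. Hence there is $\beta\in\mathcal S(V(\mathbf A_f))$ with $\beta(y)\ne0$ and $\beta(kz)=\epsilon(k)\beta(z)$ for $k\in K_{L_*}$.

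For $\nu_1=\nu_2=\nu$, the module $U$ is the space of spherical harmonics of degree $2\nu$. Let $P_z\in U$ be the zonal harmonic with axis $z$, and define a form on the genus of $L_*$ by
$$\varphi(hL_*)=\epsilon(h)\sum_{z\in V,\ q(z)=q(y)}\beta(h^{-1}z)P_z.$$
The measure $\sum\beta(z)\delta_z$ on the sphere is even, nonzero and finitely supported. So $\varphi(L_*)\ne0$ for some $\nu>0$.

After unfolding, each Fourier coefficient of a theta lift of degree 2 of $\varphi$ is a sum of terms containing the integral of $\epsilon$ over $H'(\mathbf Q)\backslash H'(\mathbf A_f)$, where $H'$ is the stabilizer of three vectors $x_1,x_2,z$. This stabilizer contains reflections, so the integral is zero. All eigencomponents of $\varphi$ therefore have zero lift. They are of type (a) because $\nu_2>0$. □

## References

[1] D. Blasius, Hilbert modular forms and the Ramanujan conjecture, in: Noncommutative Geometry and Number Theory, Vieweg 2006, 35–56.

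[2] S. Böcherer, R. Schulze-Pillot, Siegel modular forms and theta series attached to quaternion algebras, Nagoya Math. J. 121 (1991), 35–96.

[3] S. Böcherer, R. Schulze-Pillot, Siegel modular forms and theta series attached to quaternion algebras II, Nagoya Math. J. 147 (1997), 71–106; arXiv:math/9510208.

[4] J. Brzeziński, On orders in quaternion algebras, Comm. Algebra 11 (1983), 501–522.

[5] R. Chen, J. Zou, Big theta equals small theta generically, arXiv:2309.06343.

[6] J. Cohen, Siegel vectors for nongeneric depth zero supercuspidals of $GSp(4)$, arXiv:2411.04973.

[7] W. T. Gan, A. Ichino, Formal degrees and local theta correspondence, Invent. Math. 195 (2014), 509–672.

[8] W. T. Gan, Y. Qiu, S. Takeda, The regularized Siegel-Weil formula (the second term identity) and the Rallis inner product formula, Invent. Math. 198 (2014), 739–831.

[9] W. T. Gan, S. Takeda, A proof of the Howe duality conjecture, J. Amer. Math. Soc. 29 (2016), 473–493.

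[10] N. Grbac, F. Shahidi, Endoscopic transfer for unitary groups and holomorphy of Asai $L$-functions, Pacific J. Math. 276 (2015), 185–211.

[11] M. Harris, J.-S. Li, B. Sun, Theta correspondences for close unitary groups, in: Arithmetic Geometry and Automorphic Forms, Adv. Lect. Math. 19 (2011), 265–307.

[12] M.-L. Hsieh, K. Namikawa, Bessel periods and the non-vanishing of Yoshida lifts modulo a prime, Math. Z. 285 (2017), 851–878.

[13] M.-L. Hsieh, K. Namikawa, Inner product formula for Yoshida lifts, Ann. Math. Québec 42 (2018), 215–253.

[14] M. Kashiwara, M. Vergne, On the Segal-Shale-Weil representations and harmonic polynomials, Invent. Math. 44 (1978), 1–47.

[15] Y. Kitaoka, Arithmetic of Quadratic Forms, Cambridge University Press 1993.

[16] O. T. O'Meara, Introduction to Quadratic Forms, Springer 1963.

[17] S. Rallis, Langlands' functoriality and the Weil representation, Amer. J. Math. 104 (1982), 469–515.

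[18] S. Rallis, On the Howe duality conjecture, Compositio Math. 51 (1984), 333–399.

[19] B. Roberts, Global $L$-packets for $GSp(2)$ and theta lifts, Doc. Math. 6 (2001), 247–314.

[20] R. Schulze-Pillot, Theta liftings – a comparison between classical and representation theoretic results, RIMS Kôkyûroku 1052 (1998).

[21] F. Shahidi, On certain $L$-functions, Amer. J. Math. 103 (1981), 297–355.

[22] J. Voight, Quaternion Algebras, Graduate Texts in Mathematics 288, Springer 2021.

[23] J. Tunnell, Local $\epsilon$-factors and characters of $GL(2)$, Amer. J. Math. 105 (1983), 1277–1307.

[24] H. Yoshida, Siegel's modular forms and the arithmetic of quadratic forms, Invent. Math. 60 (1980), 193–248.
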